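\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\reg}{^{\text{reg}}}
\newcommand{\lsup}[1]{{}^{#1}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\bA}{{\mathbf{A}}}
\let\gg\relax
\newcommand{\gg}{{\mathfrak{g}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\NN}{{\mathcal{N}}}
\newcommand{\DD}{{\mathcal{D}}}
\DeclareMathOperator{\mexp}{\mathsf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}
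\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{defn}[equation]{Definition}

\title[A short proof of the local character expansion]
{A short proof of the local character expansion near a tame, semisimple element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler and Korman found an explicit neighborhood of a tame, semisimple element
of a reductive $p$-adic group on which the Harish-Chandra--Howe expansion of a
character holds. We give a short proof of their theorem. It descends the
Moy-Prasad filtration one step at a time, and involves only one-dimensional
characters of compact subgroups. The group may be disconnected, and the field
may have positive characteristic.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $\bG$ be a reductive group over a nonarchimedean local field $k$, and let
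$\Theta_\pi$ be the character of an irreducible admissible representation $\pi$
of $G=\bG(k)$. Fix a semisimple element $\gamma\in G$, with centralizer $M$, and
write $\mm$ for the Lie algebra of $M$. In characteristic zero, work of
Howe~\cite{Howe} and Harish-Chandra~\cite{HC99} provides constants $c_\OO$,
indexed by the nilpotent orbits in $\mm$, such that
$$
\Theta_\pi(\gamma\mexp(Y))=\sum_\OO c_\OO\,\widehat\mu_\OO(Y)
$$
whenever $Y\in\mm$ is regular and small enough. The functions $\widehat\mu_\OO$
are the Fourier transforms of the nilpotent orbital integrals, and $\mexp$ is an
exponential map.

For $\gamma=1$, a precise meaning of ``small enough'' was conjectured by Hales,
Moy, and Prasad, and established by Waldspurger~\cite{Wal} and
DeBacker~\cite{DeB}. Regular elements $\gamma$ were treated by
Korman~\cite{Korman}, and later by Meyer and Solleveld~\cite{MS}. For tame
$\gamma$, Adler and Korman~\cite{AK} proved that the expansion holds on the
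Moy-Prasad domain $\mm_r$ as soon as
$$
r>\max\{\rho(\pi),\,2s(\gamma)\},
$$
where $\rho(\pi)$ is the depth of $\pi$ and $s(\gamma)$ is the singular depth of
$\gamma$. Their main theorem \cite[Theorem~12.1]{AK} says that the descent
$\theta$ of $\Theta_\pi$ to $M$ satisfies the support condition in DeBacker's
homogeneity theorem. To prove it, they expand $\theta$ over the irreducible
representations of a compact open subgroup. Each of these is then decomposed
under a smaller subgroup that depends on its depth, and that depth is controlled
by Clifford theory and a series of inequalities.
Spice~\cite[Theorem~4.4.11]{Spice} has since generalized the result to expansions
of Kim--Murnaghan type, under different hypotheses and with the help of a new
class of compact open subgroups.

Here we give a shorter proof of the theorem of Adler and Korman. (The statement
is Theorem~\ref{thm:main}, and the expansion itself is
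Corollary~\ref{cor:function}.) For a test function $h$, the number $\theta(h)$ is
the trace of a single operator, compressed to the vectors fixed by a very small
Moy-Prasad group $G_{x,t}$. We lower $t$ one jump at a time. At each jump the
trace changes by a sum over the nontrivial characters of $G_{x,t}/G_{x,t+}$.
Those that do not come from $\mm$ contribute nothing, because $\gamma$ does not
intertwine their extensions. Those that do come from $\mm$ contribute nothing as
long as $h$ is invariant under $M_{x,t}$. At the last jump one character
survives, and we get an exact formula for $\theta(h)$
(Proposition~\ref{propn:descent}). The theorem is then immediate from the theory
of minimal $K$-types.

The idea of combining intertwining with an estimate for $\Ad(\gamma)-1$ is taken
from \cite{Korman} and \cite[\S10]{AK}, and goes back to Howe and Harish-Chandra.
Formulas that compare an invariant distribution with its descent on cosets of
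compact open subgroups also play a role in \cite{Spice}. Our contribution is the
short route to such a formula in \S\ref{sec:traces}.

We work under the hypotheses of \cite{AK}, with tameness stated in the form in
which their proof uses it (see Remark~\ref{rmk:tame}). We use none of their
lemmas. As in their paper, DeBacker's theorem is needed to pass from the main
theorem to the expansion. The local constancy of $\Theta_\pi$ on the region in
question comes out of the proof, so the appendix of \cite{AK} is not needed.

\section{Notation and conventions}

Write $p$ for the residual characteristic of $k$, and $\nu$ for its valuation,
extended to all algebraic extensions. Let $\Lambda$ be an additive character of
$k$ that is trivial on the maximal ideal but not on the ring of integers.

Bold letters denote algebraic groups, and the corresponding plain and German
letters denote their rational points and Lie algebras. Reductive groups need not
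be connected. We write $\bG^\circ$ for the identity component of $\bG$ and
$\bZ_\bG$ for its center, and put $\gg(E)=\gg\otimes_kE$. A left superscript
denotes conjugation or the (co)adjoint action, and $[S]$ is the characteristic
function of a set $S$.

A vector in $\gg$ or $\gg^*$ is \emph{nilpotent} if some $k$-cocharacter of $\bG$
contracts it to $0$. The set $G\reg$ consists of those $g$ for which the
multiplicity of $1$ as an eigenvalue of $\Ad(g)$ is the least that occurs on
$g\bG^\circ$. The set $\gg\reg$ consists of those $X$ for which the multiplicity
of $0$ as an eigenvalue of $\ad(X)$ is the rank of $\bG^\circ$.

Throughout, $(\pi,V)$ is an irreducible admissible representation of $G$, of
depth $\rho(\pi)$, and $\Theta_\pi(f)=\tr\pi(f)$. We fix $\gamma\in G$ with
$\Ad(\gamma)$ semisimple. Its centralizer is a reductive group $\bM$, and we have
the $M$-stable decomposition
$$
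\gg=\mm\oplus\mm^\perp,\qquad
\mm=\ker(\Ad(\gamma)-1),\quad \mm^\perp=(\Ad(\gamma)-1)\gg .
$$
We regard $\mm^*$ as the annihilator of $\mm^\perp$ in $\gg^*$. The
\emph{singular depth} $\sigma=s(\gamma)$ is the largest of $0$ and the numbers
$\nu(\alpha-1)$, where $\alpha$ runs over the eigenvalues of $\Ad(\gamma)$ on
$\mm^\perp$.

\section{Moy-Prasad filtrations}
\label{sec:MP}

Let $E/k$ be a finite tame extension, and let $\BB(\bG,k)\subseteq\BB(\bG,E)$ be
the extended buildings. For $x\in\BB(\bG,k)$ we have the filtrations $\gg_{x,t}$,
$\gg^*_{x,t}$, and (for $t>0$) $G_{x,t}$ of \cite{MP94,MP96}. Each has a discrete
set of jumps, and a subscript $t+$ denotes the union over all indices greater
than $t$. The lattice $\gg^*_{x,(-t)+}$ consists of the functionals that send
$\gg_{x,t}$ into the maximal ideal. Taking unions over $x$ gives the sets
$\gg_t$, $\gg^*_t$, and $G_t$, which are invariant, open, and closed \cite{AD1}.

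For $X\in\gg(E)$ and $x\in\BB(\bG,E)$, let $v_x(X)$ be the supremum of those $t$
for which $X\in\gg(E)_{x,t}$. We normalize the filtrations so that
$v_x(\alpha X)=\nu(\alpha)+v_x(X)$ for $\alpha\in E$. The following properties are
standard (see \cite[\S1]{Adler} and \cite{AD1}).
\begin{enumerate}
\item[(a)] We have $v_{gx}(\lsup{g}X)=v_x(X)$ for $g\in G$. If $x\in\BB(\bG,k)$,
then $\gg_{x,t}=\gg\cap\gg(E)_{x,t}$.
\item[(b)] On the apartment of a maximal $E$-split torus, $v_x(X)$ is the minimum
of $v_x$ on the weight components of $X$, and each nonzero component gives an
affine function of $x$. In particular, $x\mapsto v_x(X)$ is concave there.
\item[(c)] For $a,b>0$ we have $[G_{x,a},G_{x,b}]\subseteq G_{x,a+b}$. For
$g\in G_{x,a}$ and $X\in\gg$, we have $v_x(\lsup{g}X-X)\geq v_x(X)+a$.
\end{enumerate}

Like \cite[\S3]{AK}, we work with groups that have the Moy-Prasad isomorphisms
\begin{equation}
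\label{eqn:MP}
G_{x,q}/G_{x,t+}\cong\gg_{x,q}/\gg_{x,t+}\qquad(0<q\leq t<2q).
\end{equation}
A character of the left side is \emph{represented} by $Y\in\gg^*_{x,-t}$ if it
corresponds to $\Lambda\circ Y$. The representatives of a character form a coset
of $\gg^*_{x,(-q)+}$, and they also represent its restriction to $G_{x,t}$. We
quote three results.

\begin{thm}
\label{thm:quoted}
Let $x\in\BB(\bG,k)$.
\begin{enumerate}
\item\label{item:intertwine}
\cite[Lemma~1.8.1]{Adler}
Let $\phi$ be a character of the group \eqref{eqn:MP}. Suppose that $g\in G$
intertwines $\phi$, that is, $\phi(y)=\phi(gyg^{-1})$ whenever both sides are
defined. Then $\phi$ has a representative $Y$ with
$\lsup{g}Y-Y\in\gg^*_{x,(-q)+}$.
\item\label{item:types}
\cite[Theorem~3.5]{MP96}
If $t>\rho(\pi)$, and the character of $G_{x,t}/G_{x,t+}$ represented by $Y$
occurs in $\pi$, then $Y+\gg^*_{x,(-t)+}$ contains a nilpotent element.
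\item\label{item:degenerate}
\cite[Corollary~3.2.6]{AD1}
For $Y\in\gg^*_{x,t}$, the coset $Y+\gg^*_{x,t+}$ contains a nilpotent element if
and only if $Y\in\gg^*_{t+}$.
\end{enumerate}
\end{thm}

These carry over to disconnected groups. Indeed, the filtrations and the
isomorphisms \eqref{eqn:MP} are respected by automorphisms of $\bG^\circ$, and
$\pi|_{G^\circ}$ is a finite sum of irreducible representations of depth
$\rho(\pi)$.

\section{Hypotheses}
\label{sec:hyp}

The following are in force for the rest of the paper; compare \cite[\S8]{AK}.
Call an embedding $\BB(\bM,E)\to\BB(\bG,E)$ \emph{toral} if it sends the
apartment of each maximal $E$-split torus $\bS\subseteq\bM$ affinely into the
apartment of a maximal $E$-split torus of $\bG$ that contains $\bS$.

\begin{hyp}
\label{hyp:depth}
There are compatible, $\bM(E)$-equivariant, toral embeddings
$\BB(\bM,E)\subseteq\BB(\bG,E)$, for $E/k$ finite and tame, such that for all
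$x\in\BB(\bM,k)$,
$$
\mm^*_{x,t}=\mm^*\cap\gg^*_{x,t},\qquad
\mm^*_t=\mm^*\cap\gg^*_t,\qquad
M_{x,t}=M\cap G_{x,t}\quad(t>0).
$$
\end{hyp}

\begin{hyp}
\label{hyp:tame}
The element $\gamma$ is tame, in the following sense. For each $x\in\BB(\bM,k)$
there are a finite tame extension $E/k$ containing the eigenvalues of
$\Ad(\gamma)$, a positive integer $n$ prime to $p$, and a maximal $E$-split torus
of $\bG$ whose apartment contains $x$ and on whose weight spaces $\Ad(\gamma^n)$
acts by scalars.
\end{hyp}

\begin{rmk}
\label{rmk:tame}
As worded, Hypotheses 8.1 and 8.2 of \cite{AK} ask that the eigenvalues lie in a
tame extension $E$, and that the order $n_0$ of $\gamma$ modulo
$\bZ_\bG\bG^\circ$ be prime to $p$. The proof of \cite[Lemma~9.1]{AK} passes from
this, without argument, to a maximal torus that is $E$-split modulo the center
and contains $\gamma^{n_0}$ modulo the center, and it treats $x$ as a point of the
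apartment of that torus. Hypothesis~\ref{hyp:tame} records this step, so it
assumes nothing that their proof does not.

The step can be justified from the original wording in the two cases below. In
both, let $\bS$ be a maximal $E$-split torus of $\bM$ with $x$ in its apartment,
and let $\bS'\supseteq\bS$ be a torus provided by torality.
\begin{enumerate}
\item Suppose that $\bG^\circ$ and $\bM^\circ$ split over a tame extension, which
we may take to be $E$. The centralizer of $\bS$ in $\bG^\circ$ is a torus
\cite[Th\'eor\`eme~1.8]{DM}, so it is $\bS'$. Hence $\gamma^{n_0}\in\bZ_\bG\bS'$.
\item Suppose that the subgroup of $E^\times$ generated by the eigenvalues has no
element of order $p$, as is always so in positive characteristic. Let $n$ be the
order of its torsion subgroup. The powers of $\Ad(\gamma^n)$ are then Zariski
dense in an $E$-split subtorus of $\Ad(\bG^\circ)$. This is the image of a unique
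torus $\bA$ in the derived group of $\bG^\circ$. The torus $\bA$ is $E$-split and
is centralized by $\bM$, in particular by $\gamma$. So it is central in
$\bM^\circ$, and $\bA\subseteq\bS\subseteq\bS'$.
\end{enumerate}
Outside these cases we have no such deduction. There, as in \cite{AK}, the
existence of the torus must be read as part of the tameness assumption.
\end{rmk}

\begin{hyp}
\label{hyp:form}
There is a $G$-invariant, nondegenerate, symmetric bilinear form $B$ on $\gg$
under which each $\gg^*_{x,t}$ corresponds to $\gg_{x,t}$.
\end{hyp}

\begin{hyp}
\label{hyp:exp}
Put $e=\max\{\rho(\pi),\sigma\}$. There is a bijection
$\mexp\colon\gg_{e+}\to G_{e+}$ that, for $t>e$, takes each $\gg_{x,t}$ onto
$G_{x,t}$, inducing \eqref{eqn:MP}, and takes $\mm_t$ onto $M_t$. It is
$M$-equivariant on $\mm_{e+}$, and
$$
\mexp(X)\mexp(X')\in\mexp(X+X')\,M_{x,a+b}
\qquad(a,b>e,\ X\in\mm_{x,a},\ X'\in\mm_{x,b}).
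$$
\end{hyp}

The last hypothesis is used only for the corollaries of the main theorem.

\begin{hyp}
\label{hyp:homog}
The group $\bM$ satisfies the assumptions of \cite[Theorem~2.1.5(3)]{DeB}, and
its nilpotent orbital integrals converge \cite[Hypothesis~3.4.3]{DeB}.
\end{hyp}

From now on, $r$ is a real number greater than $e$.

\section{Lie algebra decompositions}
\label{sec:decomp}

In this section, fix $x\in\BB(\bM,k)$, and take $E$ and $n$ as in
Hypothesis~\ref{hyp:tame}.

\begin{lem}
\label{lem:eigen}
If $X=\sum_\alpha X_\alpha$ is the decomposition of $X\in\gg(E)$ into
eigenvectors of $\Ad(\gamma)$, then $v_x(X)=\min_\alpha v_x(X_\alpha)$.
\end{lem}

\begin{proof}
We must show that $v_x(X_\alpha)\geq v_x(X)$. The corresponding statement for
$\gamma^n$ follows from Hypothesis~\ref{hyp:tame} and \S\ref{sec:MP}(b). So we may
assume that $X\neq0$ and that $u^nX=X$, where $u=\alpha^{-1}\Ad(\gamma)$.

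Since $\gamma$ centralizes $\bM^\circ$, it acts on each apartment of $\BB(\bM,E)$
by a translation. By torality, the points $\gamma^jx$ $(j\in\Z)$ are therefore
equally spaced along a line in an apartment of $\BB(\bG,E)$. Thus
$$
j\longmapsto v_x(u^jX)=v_{\gamma^{-j}x}(X)-j\,\nu(\alpha)
$$
is concave. It is also periodic, so it is constant. As
$X_\alpha=\frac1n\sum_{j=0}^{n-1}u^jX$ and $n$ is a unit, the result follows.
\end{proof}

\begin{cor}
\label{cor:estimate}
For $Z\in\mm^\perp$, we have $v_x(\lsup{\gamma}Z-Z)\leq v_x(Z)+\sigma$.
\end{cor}

\begin{proof}
The operator $\Ad(\gamma)-1$ multiplies $Z_\alpha$ by $\alpha-1$, whose valuation
is at most $\sigma$.
\end{proof}

\begin{cor}
\label{cor:invertible}
For $m\in M_{x,r}$, the operator $\Ad(\gamma m)-1$ is invertible on $\mm^\perp$.
\end{cor}

\begin{proof}
If $\gamma m$ fixes $Z\in\mm^\perp$, then
$\lsup{\gamma}Z-Z=\lsup{m^{-1}}Z-Z$. Hence $v_x(Z)+\sigma\geq v_x(Z)+r$, which
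forces $Z=0$.
\end{proof}

We now use $B$ to identify $\gg^*$ with $\gg$. Since $\mm^\perp$ is orthogonal to
$\mm$, this identifies $\mm^*$ with $\mm$. By Lemma~\ref{lem:eigen}, each
$\gg_{x,t}$ is the sum of its intersections with $\mm$ and $\mm^\perp$. So
$\mm\cap\gg_{x,t}$ and $\mm\cap\gg_{x,(-t)+}$ are dual lattices in $\mm$, and
Hypothesis~\ref{hyp:depth} becomes
\begin{equation}
\label{eqn:depth}
\mm^*_{x,t}=\mm_{x,t}=\mm\cap\gg_{x,t},\qquad \mm^*_t=\mm_t=\mm\cap\gg_t .
\end{equation}

It follows that $\mexp(\mm_{x,t})=M_t\cap G_{x,t}=M_{x,t}$ for $t>e$. By
Hypothesis~\ref{hyp:exp}, if $X,X'\in\mm_{x,r}$, then $\mexp(X)^{-1}\mexp(X')$ and
$\mexp(X'-X)$ lie in the same groups $M_{x,t}$. Therefore
\begin{equation}
\label{eqn:cosets}
\mexp(X+\mm_{x,t})=\mexp(X)\,M_{x,t}\qquad(X\in\mm_{x,r},\ t\geq r).
\end{equation}
In particular, $\mexp\colon\mm_r\to M_r$ is a homeomorphism, and we may normalize
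Haar measure on $M$ so that it preserves measure.

\section{Harmonic analysis}
\label{sec:descent}

We recall Harish-Chandra's descent of $\Theta_\pi$ to $M$ \cite[\S18]{HC99}.
Consider the map
$$
G\times M_r\longrightarrow G,\qquad (g,m)\longmapsto g\gamma mg^{-1}.
$$
Its differential at $(1,m)$ is $(X,X')\mapsto(\Ad(\gamma m)^{-1}-1)X+X'$, which is
onto by Corollary~\ref{cor:invertible}. By equivariance, the map is a submersion.
So by \cite[Theorem~11]{HC70}, each $\omega\in C_c^\infty(G\times M_r)$ determines
a function $f_\omega\in C_c^\infty(G)$ such that
\begin{equation}
\label{eqn:submersion}
\int_GF(y)f_\omega(y)\,dy=\int_{G\times M_r}F(g\gamma mg^{-1})\,\omega(g,m)\,dg\,dm
\end{equation}
for all locally constant $F$. Moreover, for $U\subseteq M_r$ open, the map
$\omega\mapsto f_\omega$ takes $C_c^\infty(G\times U)$ onto
$C_c^\infty(\lsup{G}(\gamma U))$.

For $h\in C_c^\infty(M_r)$, the distribution
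$\beta\mapsto\Theta_\pi(f_{\beta\otimes h})$ on $G$ is invariant under left
translation, so it is a multiple of Haar measure.

\begin{defn}
\label{defn:theta}
Let $\theta$ be the distribution on $M_r$ such that
$$
\Theta_\pi(f_{\beta\otimes h})=\theta(h)\int_G\beta(g)\,dg
\qquad(\beta\in C_c^\infty(G),\ h\in C_c^\infty(M_r)).
$$
\end{defn}

This is the distribution $\theta$ of \cite[\S7]{AK}. The substitutions
$(g,m)\mapsto(gm_0^{-1},m_0mm_0^{-1})$, for $m_0\in M$, show that it is
$M$-invariant.

\section{Partial traces}
\label{sec:traces}

Fix $x\in\BB(\bM,k)$. For a character $\psi$ of a compact open subgroup of $G$,
let $P_\psi$ be the canonical projection of $V$ onto the $\psi$-isotypic subspace.
It has finite rank. Write $P_t$ and $P_{t+}$ for the projections onto the vectors
fixed by $G_{x,t}$ and $G_{x,t+}$. For $h\in C_c^\infty(M_r)$, define an operator
on $V$ by
$$
A_h=\int_{M_r}h(m)\,\pi(\gamma m)\,dm .
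$$

\begin{lem}
\label{lem:limit}
For all large $t$, we have $\theta(h)=\tr(P_tA_h)$.
\end{lem}

\begin{proof}
Let $\beta$ be the multiple of $[G_{x,0+}]$ with integral $1$, and put
$f=f_{\beta\otimes h}$. Applying \eqref{eqn:submersion} to matrix coefficients
gives
$$
\pi(f)=\int_G\beta(g)\,\pi(g)A_h\pi(g)^{-1}\,dg .
$$
For large $t$ we have $\pi(f)=P_t\pi(f)$. Since $P_t$ commutes with
$\pi(G_{x,0+})$, the trace of $P_t\pi(f)$ is $\tr(P_tA_h)$.
\end{proof}

\begin{lem}
\label{lem:key}
Assume that $r>2\sigma$. Let $t\geq r$ and $m\in M_{x,r}$, and let $\psi$ be a
character of $G_{x,t}/G_{x,t+}$. If $\tr(P_\psi\,\pi(\gamma m))\neq0$, then $\psi$
has a representative in $\mm$.
\end{lem}

\begin{proof}
Put $q=t-\sigma$. Then $t<2q$, so \eqref{eqn:MP} applies, and $P_\psi$ is the sum
of the $P_\phi$ over the characters $\phi$ of the abelian group
$G_{x,q}/G_{x,t+}$ that extend $\psi$. Because $q+r>t$, the element $m$ acts
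trivially on this group, so $\pi(m)$ commutes with each $P_\phi$. Thus, for some
$\phi$,
$$
0\neq\tr\bigl(P_\phi\,\pi(\gamma m)\bigr)=\tr\bigl(P_\phi\,\pi(\gamma)P_\phi\,\pi(m)\bigr).
$$
Hence $P_\phi\,\pi(\gamma)P_\phi\neq0$, and so $\gamma$ intertwines $\phi$. By
Theorem~\ref{thm:quoted}(\ref{item:intertwine}), $\phi$ has a representative $Y$
with $v_x(\lsup{\gamma}Y-Y)>-q$. Let $Z$ be the component of $Y$ in $\mm^\perp$.
Then $\lsup{\gamma}Z-Z=\lsup{\gamma}Y-Y$, so Corollary~\ref{cor:estimate} gives
$v_x(Z)>-q-\sigma=-t$. Therefore $Y-Z\in\mm$ represents $\psi$.
\end{proof}

\begin{propn}
\label{propn:descent}
Assume that $r>2\sigma$. Let $s\geq r$, and let $\psi$ be a character of
$G_{x,s}/G_{x,s+}$ with a representative in $\mm$. Suppose that
$h\in C_c^\infty(M_{x,r})$ satisfies $h(mm')=h(m)\,\psi(m')^{-1}$ for all
$m'\in M_{x,s}$. Then
$$
\theta(h)=\tr(P_\psi A_h).
$$
\end{propn}

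\begin{proof}
Let $t\geq s$. Then
$$
\tr(P_{t+}A_h)=\sum_\chi\tr(P_\chi A_h),
$$
where $\chi$ runs over the characters of $G_{x,t}/G_{x,t+}$. Suppose that the term
for $\chi$ is nonzero. By Lemma~\ref{lem:key}, $\chi$ has a representative in
$\mm$. Also $A_hP_\chi\neq0$, and our assumption on $h$ gives
$$
\chi(m')\,A_hP_\chi=A_h\,\pi(m')P_\chi=\psi(m')\,A_hP_\chi\qquad(m'\in M_{x,t}).
$$
So $\chi$ and $\psi|_{G_{x,t}}$ agree on $M_{x,t}$. Both have representatives in
$\mm$, and these must then differ by an element of $\mm_{x,(-t)+}$. Hence
$\chi=\psi|_{G_{x,t}}$.

For $t>s$ this character is trivial, so $\tr(P_{t+}A_h)=\tr(P_tA_h)$. As the jumps
are discrete, Lemma~\ref{lem:limit} gives $\theta(h)=\tr(P_{s+}A_h)$. The case
$t=s$ shows that this equals $\tr(P_\psi A_h)$.
\end{proof}

\section{A result of DeBacker}

Give $\mm$ the self-dual measure for the Fourier transform
$$
\widehat f(X)=\int_\mm f(Y)\,\Lambda(B(X,Y))\,dY .
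$$
Let $\NN_\mm$ be the set of nilpotent elements of $\mm$, and $\OO_\mm(0)$ the set
of $M$-orbits in it.

\begin{defn}
For $f\in C_c^\infty(\mm)$, put
$\widehat\theta(f)=\theta\bigl(\widehat f\,|_{\mm_r}\circ\mexp^{-1}\bigr)$.
\end{defn}

This distribution is $M$-invariant, because $\theta$, $B$, and $\mexp$ are.

\begin{defn}
Let $\widetilde J(\mm)_{(-r)+}$ be the space of $M$-invariant distributions $T$ on
$\mm$ with the following property. Whenever $x\in\BB(\bM,k)$, $s\geq r$, and
$f\in C(\mm_{x,-s}/\mm_{x,(-r)+})$ satisfies $T(f)\neq0$, the support of $f$ meets
$\NN_\mm+\mm_{x,(-s)+}$. Let $\DD_{(-r)+}$ be the sum, over $x\in\BB(\bM,k)$, of
the spaces $C_c(\mm/\mm_{x,(-r)+})$.
\end{defn}

\begin{thm}[{DeBacker \cite[Theorem~2.1.5(3)]{DeB}}]
\label{thm:DeBacker}
Under Hypothesis~\ref{hyp:homog}, each element of $\widetilde J(\mm)_{(-r)+}$
agrees on $\DD_{(-r)+}$ with a linear combination of the finitely many orbital
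integrals $\mu_\OO$, $\OO\in\OO_\mm(0)$.
\end{thm}

The case of disconnected $\bM$ follows from the connected case by averaging over
$M/M^\circ$. We also need a theorem of Huntsinger \cite[Theorem~A.1.2]{AD2}: the
distribution $\widehat\mu_\OO\colon f\mapsto\mu_\OO(\widehat f\,)$ is given on
$\mm\reg$ by a locally constant function, again denoted $\widehat\mu_\OO$.

\section{The Main Theorem}
\label{sec:main}

The following three statements contain Theorem~12.1 and Corollaries 12.9--12.11
of \cite{AK}.

\begin{thm}
\label{thm:main}
If $r>\max\{\rho(\pi),2s(\gamma)\}$, then
$\widehat\theta\in\widetilde J(\mm)_{(-r)+}$.
\end{thm}

\begin{proof}
Let $x\in\BB(\bM,k)$, $s\geq r$, and $Y\in\mm_{x,-s}$, and suppose that
$\widehat\theta$ does not vanish on $f=[Y+\mm_{x,(-r)+}]$. By linearity, it is
enough to show that $Y\in\NN_\mm+\mm_{x,(-s)+}$.

Up to a constant, $\widehat f$ is the function
$X\mapsto\Lambda(B(X,Y))\,[\mm_{x,r}](X)$. Let $\psi$ be the character of
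$G_{x,s}/G_{x,s+}$ represented by $-Y$. For $X\in\mm_{x,r}$ and $X'\in\mm_{x,s}$,
Hypothesis~\ref{hyp:exp} and \eqref{eqn:cosets} give
$$
\mexp(X)\mexp(X')\in\mexp(X+X'+\mm_{x,s+}).
$$
So Proposition~\ref{propn:descent} applies to $\psi$ and
$h=\widehat f\circ\mexp^{-1}$, and
$$
0\neq\widehat\theta(f)=\theta(h)=\tr(P_\psi A_h).
$$
Thus $\psi$ occurs in $\pi$. Since $s>\rho(\pi)$, parts (\ref{item:types}) and
(\ref{item:degenerate}) of Theorem~\ref{thm:quoted} show that $Y\in\gg_{(-s)+}$.
Then $Y\in\mm_{(-s)+}$ by \eqref{eqn:depth}. Part (\ref{item:degenerate}), now
applied to $\bM$, shows that $Y+\mm_{x,(-s)+}$ meets $\NN_\mm$.
\end{proof}

\begin{cor}
\label{cor:distribution}
If $r>\max\{\rho(\pi),2s(\gamma)\}$, then there are constants $c_\OO$ such that
$$
\theta(f\circ\mexp^{-1})=\sum_{\OO\in\OO_\mm(0)}c_\OO\,\widehat\mu_\OO(f)
\qquad\text{for all $f\in C_c^\infty(\mm_r)$.}
$$
\end{cor}

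\begin{proof}
Put $f'(X)=\widehat f(-X)$, so that $\theta(f\circ\mexp^{-1})=\widehat\theta(f')$.
The function $f$ is a finite sum of functions, each supported in some
$\mm_{x,r}$, so $f'\in\DD_{(-r)+}$. Apply Theorems \ref{thm:main}
and~\ref{thm:DeBacker}, and note that $X\mapsto-X$ permutes the nilpotent orbits.
\end{proof}

\begin{cor}
\label{cor:function}
Let $r>\max\{\rho(\pi),2s(\gamma)\}$. Suppose that $Y\in\mm_r$ and
$\gamma\mexp(Y)\in G\reg$. Then $Y\in\mm\reg$. For every $g\in G$, the
distribution $\Theta_\pi$ is given near $g\gamma\mexp(Y)g^{-1}$ by a constant
function, whose value is
$$
\Theta_\pi\bigl(g\gamma\mexp(Y)g^{-1}\bigr)=\sum_{\OO\in\OO_\mm(0)}c_\OO\,\widehat\mu_\OO(Y).
$$
\end{cor}

\begin{proof}
For $m\in M_r$, Corollary~\ref{cor:invertible} shows that the eigenvalue $1$ has
the same multiplicity for $\Ad(\gamma m)$ on $\gg$ as for $\Ad(m)$ on $\mm$. By
assumption, $m=\mexp(Y)$ minimizes this multiplicity on $M_r$, which is Zariski
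dense in $\bM^\circ$. So $\mexp(Y)$ is regular semisimple, and its connected
centralizer in $\bM$ is a maximal torus $\bT$. Since $\mexp$ is injective and
equivariant, $Y$ and $\mexp(Y)$ have the same centralizer in $M$. Hence $Y$ lies
in the Lie algebra of $\bT$, and its centralizer has the same dimension as $\bT$.
That is, $Y\in\mm\reg$.

Choose a neighborhood $U\subseteq M_r$ of $\mexp(Y)$ on which
$\sum c_\OO\,\widehat\mu_\OO\circ\mexp^{-1}$ takes a constant value $c$. For
$\omega\in C_c^\infty(G\times U)$, Definition~\ref{defn:theta},
Corollary~\ref{cor:distribution}, and \eqref{eqn:submersion} give
$$
\Theta_\pi(f_\omega)=c\int_{G\times U}\omega=c\int_Gf_\omega .
$$
These $f_\omega$ exhaust $C_c^\infty(\lsup{G}(\gamma U))$, so $\Theta_\pi$ is the
constant $c$ on the open set $\lsup{G}(\gamma U)$.
\end{proof}

\section{Appendix: A larger neighborhood}

The final remark of \cite[\S12]{AK} asks whether $2s(\gamma)$ can be replaced by
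$s(\gamma)$. In our proof, the factor $2$ enters only through
Lemma~\ref{lem:key}, and it can be removed under an additional assumption on
$\mexp$. Conjugation arguments like the one below are familiar from \cite{AS} and
\cite{Spice}, and we claim no novelty for the larger neighborhood.

\begin{propn}
Suppose that $\mexp$ extends to a map $\gg_{0+}\to G_{0+}$ that commutes with
conjugation by $\gamma$ and satisfies
$$
\mexp(W)\in G_{x,a},\qquad \mexp(X+W)\in\mexp(X)\mexp(W)\,G_{x,a+b}
$$
for all $x\in\BB(\bM,k)$, $a,b>0$, $W\in\gg_{x,a}$, and $X\in\gg_{x,b}$. Then the
results of \S\ref{sec:main} hold for all $r>\max\{\rho(\pi),s(\gamma)\}$.
\end{propn}

An example is the map $X\mapsto1+X$ for $\mathbf{GL}_n$.

\begin{proof}
We prove Lemma~\ref{lem:key} without assuming that $r>2\sigma$. Put
$\tau(y)=\tr(P_\psi\,\pi(y))$, and suppose that $\tau(\gamma m)\neq0$. Given
$X\in\mm^\perp\cap\gg_{x,t}$, choose $W\in\mm^\perp$ with $\lsup{\gamma}W=X+W$. By
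Corollary~\ref{cor:estimate}, $v_x(W)\geq t-\sigma>0$. So $g=\mexp(W)$ lies in
$G_{x,t-\sigma}$, and it commutes with both $m$ and $G_{x,t}$ modulo $G_{x,t+}$.
Also $\gamma g\gamma^{-1}=\mexp(X+W)\in\mexp(X)\,g\,G_{x,t+}$. Therefore
$$
g^{-1}\gamma mg\in\mexp(X)\,G_{x,t+}\,\gamma m\,G_{x,t+}.
$$
Since $\pi(g)$ commutes with $P_\psi$, we get
$\tau(\gamma m)=\tau(g^{-1}\gamma mg)=\psi(\mexp(X))\,\tau(\gamma m)$. Thus
$\psi\circ\mexp$ is trivial on $\mm^\perp\cap\gg_{x,t}$. By Lemma~\ref{lem:eigen},
the $\mm$-component of any representative of $\psi$ again represents $\psi$.
\end{proof}

\end{document}
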